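\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Linear bounds for torsion of elliptic curves]
      {Linear bounds for torsion of elliptic curves\\ of moderate height}
\author{Claude}
\date{Autonomous unpublished manuscript}
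\subjclass[2020]{11G05, 11G18, 11G50}
\keywords{elliptic curves, torsion, local heights, Runge's method}

\begin{document}

\begin{abstract}
It is conjectured that the prime order $p$ of a rational point on an elliptic curve over a number field of degree $d$ is $O(d)$. We prove that $p\leq 300d$ for every elliptic curve whose $j$-invariant has height at most $d$, unless $j$ is an algebraic integer with all conjugates of absolute value less than $d$. For $d\geq1000$, and when $j$ is larger at a single place, we obtain $p<3d$. We also bound the whole torsion group. In particular, the logarithm in the bound $O(d\log d)$ of Hindry and Silverman for integral $j$ can be removed as soon as one conjugate of $j$ is as large as a fixed power of $d$. The proofs use the Fourier transform of the N\'eron local heights on the torsion group. The conjecture in full generality is not proved.
\end{abstract}

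\maketitle

\section{Introduction}

Let $K$ be a number field of degree $d$ and let $E/K$ be an elliptic curve. Merel \cite{merel} proved that $\#E(K)_\tors$ has a bound depending only on $d$. The explicit bounds of Oesterl\'e (see \cite{DKSS}) and Parent \cite{parent} for points of prime and prime power order are exponential in $d$, and the truth is believed to be much smaller. Hindry and Silverman \cite{HS99} asked whether
\begin{equation}\label{eq:HS}
\#E(K)_\tors\ll d\log\log d\qquad(d\geq3).
\end{equation}
For curves with complex multiplication this was proved by Clark and Pollack \cite{CP}, and it is best possible by a result of Breuer \cite{breuer}. For a point of prime order $p$ the expected bound is
\begin{equation}\label{eq:linear}
p\ll d
\end{equation}
(see Lozano-Robledo \cite{LR}). Assuming conjectures on the analytic ranks of newforms, Derickx and Stoll \cite{DS} showed that $p\leq 3d+1$ for all large $d$.

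Bounds that are polynomial in $d$ are known when they are allowed to depend on $E$. If the $j$-invariant of $E$ is integral and $d\geq2$, then $\#E(K)_\tors\leq1977408\,d\log d$ \cite{HS99}. Petsche \cite{petsche} gave a bound $O(d\sigma^2\log(2d\sigma^2))$ in terms of the Szpiro ratio $\sigma$, building on \cite{HS88}, and Benedetto \cite{benedetto} gave a bound $O(s\log s)$ for the preperiodic points of a polynomial with $s$ bad places. The transcendence methods of Masser \cite{masser} and David \cite{david} give bounds in terms of $d$ and the height of $E$, which in general grow at least linearly with the height. None of these bounds is linear in $d$. In this paper we prove \eqref{eq:linear} and \eqref{eq:HS} for large classes of elliptic curves.

Write $j$ for the $j$-invariant of $E$ and $h$ for its absolute logarithmic Weil height. For a place $v$ of $K$ let $\|\cdot\|_v$ be the absolute value normalized as in the product formula, so that $dh=\sum_v\log^+\|j\|_v$. Let $S$ be the set consisting of the archimedean places and the finite places at which $j$ is not integral, and put
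\[
s:=\#S,\qquad J:=\max\bigl\{1000,\ \max_v\|j\|_v\bigr\},\qquad
D:=\sum_{v\nmid\infty}\log^+\|j\|_v .
\]
Thus $D\leq dh$ is the logarithm of the norm of the denominator of $j$.

We first state our result on points of prime order.

\begin{theorem}\label{thm:main}
Let $E$ be an elliptic curve over a number field $K$ of degree $d$. Suppose that $j$ is not an algebraic integer, or that $j$ has a complex conjugate of absolute value at least $d$. If $E(K)$ has a point of prime order $p$, then
\[
p\leq\max\bigl\{300\,d,\ 3\min(s,\sqrt{dh}\,)\bigr\}.
\]
In particular $p\leq300\,d$ if $h\leq 10^4d$ or if $s\leq100\,d$.
\end{theorem}

If $j$ is larger at one place, we obtain the bound predicted by Derickx and Stoll.

\begin{theorem}\label{thm:3d}
Let $E$ be an elliptic curve over a number field $K$ of degree $d\geq1000$, with $h\leq d$ and $J\geq d^{1000}$. If $E(K)$ has a point of prime order $p$, then $p<3d$.
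\end{theorem}

Note that the condition on $J$ requires only that one place contributes $1000\log d$ to the sum $dh$, which is allowed to be as large as $d^2$. For the whole torsion group we prove the following.

\begin{theorem}\label{thm:group}
Let $E$ be an elliptic curve over a number field $K$ of degree $d$, and let $N$ and $n$ be the order and the exponent of $E(K)_\tors$.
\begin{enumerate}
\item If $N\geq16$, then
\[
N\leq\frac{\pi^2}{3}\,s+170\,d\,\frac{\log N}{\log J}.
\]
\item For every $\varepsilon>0$ we have, with effective constants depending only on $\varepsilon$,
\[
N\ll_\varepsilon d+\frac{d\log d}{\log J}+D^{2/3+\varepsilon},\qquad
n\ll_\varepsilon d+\frac{d\log d}{\log J}+D^{1/2+\varepsilon}.
\]
\end{enumerate}
\end{theorem}

Suppose for example that $j$ is integral, or that $h\leq d^{1/2-\delta}$ for a fixed $\delta>0$. Then \eqref{eq:HS} holds whenever $J\geq d^{1/\log\log d}$, and $\#E(K)_\tors\ll d$ whenever $J\geq d^{\delta}$.

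\subsection*{Outline of the proof and of the paper}
The N\'eron local heights of a non-zero torsion point add up to $0$. In \cite{HS88,HS99,petsche} such relations are averaged, using the Fourier expansion of the Bernoulli polynomial $B_2$ at the finite places and lower bounds at the archimedean places, such as the inequality of Elkies (see \cite[Chapter VI]{lang} and \cite{BP}). We take the use of Fourier positivity from these works, but we consider all the Fourier coefficients on a finite subgroup $T\subseteq E(K)$, and not only the average.

In Section~\ref{sec:local} we write each local height on $T\setminus\{0\}$ as a Bernoulli term plus a positive definite function whose value at $0$ is $O(\log\#T)$, independently of $E$. The sum over all places is supported at $0$, so its Fourier coefficients all have the same value $W$. In Section~\ref{sec:basic} we use this in two ways. A single place at which $j$ is large gives a lower bound for $W$, and this removes the logarithm. On the other hand no character can carry more than $W$, so the height has to be shared among many places. The second statement is a form of Runge's method, as used on modular curves by Bilu and Parent \cite{BiP}. Their general height bound grows at least exponentially with $s$, and here M\"obius inversion takes the place of their linear algebra.

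Theorems~\ref{thm:main} and~\ref{thm:3d} are proved in Section~\ref{sec:prime}, and Theorem~\ref{thm:group} in Section~\ref{sec:group}.

\subsection*{The remaining cases}
We do not prove \eqref{eq:linear} for all elliptic curves. Theorems~\ref{thm:main} and~\ref{thm:group} leave two cases. In the first, $j$ is an algebraic integer all of whose conjugates have absolute value $d^{o(1)}$, and we obtain only $o(d\log d)$ if $J\to\infty$ and $O(d\log d)$ otherwise. In the second, both $h/d$ and $s/d$ are large.

\section{Notation and auxiliary results}\label{sec:prelim}

For a place $v$ of $K$ we write $|\cdot|_v$ for the absolute value extending a standard absolute value of $\Q$, and $n_v:=[K_v:\Q_v]$, so that $\|\cdot\|_v=|\cdot|_v^{n_v}$. For finite $v$ we write $\Nm v$ for the order of the residue field. We denote by $B_2$ the function on $\R/\Z$ that equals $x^2-x+\frac16$ on $[0,1]$. Then
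\begin{equation}\label{eq:B2}
B_2(x)=\frac1{2\pi^2}\sum_{k\neq0}\frac{e^{2\pi ikx}}{k^2}.
\end{equation}

Let $v\in S$. If $v$ is archimedean, we fix an isomorphism $E(\overline K_v)\simeq\C^\times/q_v^\Z$, where $q_v=e^{2\pi i\tau_v}$ and $\tau_v$ lies in the standard fundamental domain. If $v$ is finite, there are $q_v\in K_v^\times$ with $|q_v|_v=|j|_v^{-1}$ and an extension $K_v'/K_v$ of degree at most $2$ over which $E$ is isomorphic to the Tate curve with parameter $q_v$ \cite[Theorem V.5.3]{ATAEC}, and we fix the resulting isomorphism $E(K_v')\simeq K_v'^\times/q_v^\Z$. In both cases we write $u_v(P)$ for the representative of $P\in E(K)$ with $|q_v|_v<|u_v(P)|_v\leq1$, and we put
\[
t_v:=-\log|q_v|_v,\qquad m_v:=n_vt_v,\qquad
\rho_v(P):=\frac{\log|u_v(P)|_v}{\log|q_v|_v}\in\R/\Z .
\]
The map $\rho_v$ is a homomorphism. We also put $L:=\sum_{v\in S}m_v$.

Let $\lambda_v$ be the N\'eron local height, in the normalization of \cite[Chapter VI]{ATAEC}. It does not depend on the model of $E$ and does not change under finite extensions of $K_v$. The following facts will be used.

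\begin{itemize}
\item (\emph{N\'eron \cite[Theorem VI.2.1]{ATAEC}}) for every non-zero $P\in E(K)_\tors$,
\begin{equation}\label{eq:sum}
\sum_v n_v\lambda_v(P)=0;
\end{equation}
\item (\emph{archimedean places \cite[Theorem VI.3.4]{ATAEC}}) with $u=u_v(P)$ and $q=q_v$,
\begin{equation}\label{eq:arch}
\lambda_v(P)=\tfrac12t_vB_2(\rho_v(P))-\sum_{k\geq0}\log|1-q^ku|-\sum_{k\geq1}\log|1-q^ku^{-1}|;
\end{equation}
\item (\emph{finite places \cite[Theorems VI.4.1 and VI.4.2]{ATAEC}}) if $v\in S$ is finite, then
\begin{equation}\label{eq:tate}
\lambda_v(P)=\tfrac12t_vB_2(\rho_v(P))-\log|1-u_v(P)|_v .
\end{equation}
If $v\notin S$, choose a model with good reduction over a finite extension of $K_v$, with formal parameter $z$. Then $\lambda_v(P)=-\log|z(P)|_v$ if $P$ lies in the formal group, and $\lambda_v(P)=0$ otherwise;
\item (\emph{torsion in formal groups \cite[Proposition IV.3.2 and Theorem IV.6.1]{AEC}}) if $v$ lies above the prime $\ell$, a non-zero torsion point $z$ of a one-dimensional formal group over the integers of a finite extension of $K_v$ has $\ell$-power order, and $-\log|z|_v\leq(\log\ell)/(\ell-1)$;
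\item (\emph{Bilu--Masser--Zannier \cite[Lemma 1]{BMZ}}) if $v$ is archimedean, then $|j|_v$ and $e^{t_v}$ differ by at most $2079$.
\end{itemize}

\begin{lemma}\label{lem:sizes}
The following hold.
\begin{enumerate}
\item For archimedean $v$ we have $t_v\geq\max\{5.44,\ 0.7\log|j|_v\}$.
\item We have $\max_{v\in S}m_v\geq0.7\log J$ and $L\leq d(h+8)$.
\item Let $v\in S$ be finite and put $k_v:=-\ord_v(j)$. Then $m_v=k_v\log\Nm v$, and $2k_v\rho_v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For archimedean $v$ we have $t_v=2\pi\Imag\tau_v\geq\pi\sqrt3>5.44$. Hence
\[
\log|j|_v\leq t_v+\log\bigl(1+2079e^{-\pi\sqrt3}\bigr)\leq t_v+2.31\leq t_v/0.7,
\]
which proves (1). We also have $t_v\leq\log^+|j|_v+\log2080$. For finite $v\in S$ we have $m_v=\log\|j\|_v=k_v\log\Nm v$. As $0.7\log1000<5.44$ and $\log 2080<8$, this gives (2). Finally, $q_v$ has normalized valuation $k_v$ or $2k_v$ in $K_v'$, so $2k_v\rho_v=0$.
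\end{proof}

Let $T$ be a finite abelian group of order $N$. For a function $f$ on $T$ and a character $\chi$ of $T$ we put
\[
\widehat f(\chi):=\frac1N\sum_{P\in T}f(P)\overline{\chi(P)},\qquad\text{so that}\qquad f(0)=\sum_\chi\widehat f(\chi).
\]
We call $f$ \emph{positive definite} if $\widehat f(\chi)\geq0$ for all $\chi$. The characteristic function of a subgroup is positive definite.

\section{The local heights on a finite subgroup}\label{sec:local}

In this section and the next, $T$ is a subgroup of $E(K)_\tors$ of order $N\geq16$. For $v\notin S$ we put $t_v=0$ and $\rho_v=0$. For every place $v$ we define
\[
g_v(P):=\lambda_v(P)-\tfrac12t_vB_2(\rho_v(P))\qquad(P\in T,\ P\neq0).
\]
We show that $g_v$ becomes positive definite when it is given a small value at $0$.

\begin{lemma}\label{lem:finite}
Let $v$ be a place above the prime $\ell$. If $\ell\nmid N$, then $g_v=0$. If $\ell\mid N$, then $g_v$ extends to a positive definite function on $T$ with $g_v(0)\leq(\log\ell)/(\ell-1)$.
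\end{lemma}

\begin{proof}
By Section~\ref{sec:prelim} we have $g_v(P)=-\log|z(P)|_v$ if $P$ lies in the formal group and $g_v(P)=0$ otherwise, where for $v\in S$ we use the formal multiplicative group with $z=u_v-1$. So $0\leq g_v\leq(\log\ell)/(\ell-1)$, and $g_v=0$ if $\ell\nmid N$. Put $g_v(0):=\max_{P\neq0}g_v(P)$. For $0<c\leq g_v(0)$ the set $T_c:=\{P\in T:g_v(P)\geq c\}$ is a subgroup of $T$. The function $g_v$ is the integral over these $c$ of the characteristic function of $T_c$, so it is positive definite.
\end{proof}

\begin{lemma}\label{lem:arch}
Let $v$ be archimedean. Then $g_v$ extends to a positive definite function on $T$ with $g_v(0)\leq2\log N+1.01$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_v$, $q=q_v$ and $t=t_v$. For $0<r\leq1$ and $x+iy\in\C/\Z$ put
\[
w(x+iy):=e^{2\pi ix-2\pi|y|},\qquad \kappa_r:=-\log|1-rw|,\qquad
\phi_r(z):=\sum_{k\in\Z}\kappa_r(z+k\tau).
\]
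Then $\phi_r$ is an even function on $\C/(\Z+\Z\tau)$, which we identify with $E(\overline K_v)$ by $u=e^{2\pi iz}$. Formula \eqref{eq:arch} says that $g_v=\phi_1$ on $T\setminus\{0\}$. We compare $\phi_1$ with $\phi_r$ for $r=1-N^{-2}$. We will use that
\begin{equation}\label{eq:tail}
2\sum_{k\geq1}\frac1{e^{kt}-1}<0.01,
\end{equation}
which holds as $t>5.44$.

We have
\[
\kappa_r(x+iy)=\sum_{m\geq1}\frac{r^m}{m}\cos(2\pi mx)\,e^{-2\pi m|y|}.
\]
The Fourier transform of $e^{-2\pi m|y|}$ is positive, so $\kappa_r$ is an integrable function on $\C/\Z$ with non-negative Fourier transform. Its periodization $\phi_r$ is therefore a continuous function with non-negative Fourier coefficients. Such a function has an absolutely convergent Fourier series, so the restriction of $\phi_r$ to $T$ is positive definite. By \eqref{eq:tail},
\[
\phi_r(0)=-\log(1-r)-2\sum_{k\geq1}\log|1-rq^k|\leq2\log N+0.01 .
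\]

Now let $P\in T$ be non-zero, and represent it by $z=a+b\tau$ with $a,b\in\frac1N\Z$ and $0\leq b<1$. Put $w_k:=w(z+k\tau)$, so that $|w_k|=e^{-t|k+b|}$. Differentiating with respect to the parameter $r$ gives
\[
|\phi_1(P)-\phi_r(P)|\leq N^{-2}\sum_{k\in\Z}c_k,\qquad
c_k:=\max_{0\leq\theta\leq1}\frac{|w_k|}{|1-\theta w_k|}.
\]
If $k+b\neq0$, then $c_k\leq1/(e^{t|k+b|}-1)\leq N/t\leq N/4$. If $k=b=0$, then $w_0\neq1$ is an $N$-th root of unity, so $|1-\theta w_0|\geq\sin(2\pi/N)\geq4/N$, and again $c_0\leq N/4$. The terms with $k\neq0,-1$ have sum less than $0.01$ by \eqref{eq:tail}. Hence $\sum_kc_k\leq N$, and
\[
|\phi_1(P)-\phi_r(P)|\leq1/N .
\]

Define $\delta(P):=\phi_1(P)-\phi_r(P)$ for non-zero $P\in T$, and $\delta(0):=1$. The function $\delta$ is real and even, and $\delta(0)\geq\sum_{P\neq0}|\delta(P)|$, so it is positive definite. Then $\phi_r+\delta$ is the required extension of $g_v$.
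\end{proof}

We extend each $g_v$ to $T$ as in these two lemmas, by $0$ if $v$ is finite and $v\nmid N$, and we put
\[
F:=\frac12\sum_{v\in S}m_v\,B_2\circ\rho_v,\qquad G:=\sum_vn_vg_v .
\]

\begin{proposition}\label{prop:flat}
The function $G$ is positive definite and $G(0)\leq3d\log N$. For every character $\chi$ of $T$ we have
\begin{equation}\label{eq:flat}
\widehat F(\chi)+\widehat G(\chi)=W,\qquad\text{where}\qquad W:=\frac1N\Bigl(\frac L{12}+G(0)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:finite} and~\ref{lem:arch}, $G$ is positive definite and
\[
\frac{G(0)}d\leq2\log N+1.01+\sum_{\ell\mid N}\frac{\log\ell}{\ell-1}
\leq\frac52\log N+1.01+\frac{\log2}2\leq3\log N,
\]
as $N\geq16$. By \eqref{eq:sum} the function $F+G$ vanishes on $T\setminus\{0\}$, so all its Fourier coefficients are equal to $(F(0)+G(0))/N$. Finally $F(0)=L/12$.
\end{proof}

\section{The basic inequalities}\label{sec:basic}

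For $v\in S$ let $\chi_v$ be the character $P\mapsto e^{2\pi i\rho_v(P)}$ of $T$, and put
\[
\X:=\{\chi_v^{\pm1}:v\in S\},\qquad \X^*:=\X\setminus\{1\}.
\]
When $T$ is cyclic, the pair $\chi_v^{\pm1}$ records, in part, which cusp of $X_1(N)$ is $v$-adically closest to the point given by $E$ and a generator of $T$. By \eqref{eq:B2},
\begin{equation}\label{eq:Fhat}
\widehat F(\chi)=\frac1{4\pi^2}\sum_{v\in S}m_v\sum_{\substack{k\neq0\\ \chi_v^k=\chi}}\frac1{k^2}.
\end{equation}

\begin{proposition}\label{prop:basic}
With $W$ as in \eqref{eq:flat}, the following hold.
\begin{enumerate}
\item For every $v\in S$ we have $W\geq m_v/(4\pi^2)$, and $W\geq m_v/12$ if $\chi_v=1$.
\item $NW\leq\frac1{12}d(h+8)+3d\log N$.
\item $N\leq\frac{\pi^2}6\,\#\X+3d(\log N)/W$.
\item If $N$ is prime, then $N\leq\#\X^*+1+\frac{15}2d(\log N)/W$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $G$ is positive definite, \eqref{eq:flat} gives $\widehat F(\chi)\leq W$ for all $\chi$. To get (1), take $\chi=\chi_v$ in \eqref{eq:Fhat} and keep only the place $v$, with the term $k=1$ in general and with all $k\neq0$ if $\chi_v=1$. In particular $W>0$. Part (2) follows from Proposition~\ref{prop:flat} and Lemma~\ref{lem:sizes}(2).

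For (3) we sum \eqref{eq:Fhat} over $\chi\in\X$ and keep the terms $k=\pm1$. This gives $L/(2\pi^2)\leq W\,\#\X$. Hence
\[
NW=\frac L{12}+G(0)\leq\frac{\pi^2}6W\,\#\X+3d\log N .
\]

Now let $N$ be prime. For a character $\chi\neq1$ put
\[
a(\chi):=\sum_{\chi_v=\chi}m_v+\sum_{\chi_v=\chi^{-1}}m_v,
\]
and for $k$ prime to $N$ write $\chi^{1/k}$ for the unique character whose $k$-th power is $\chi$. In the sums below $k$ runs over the positive integers prime to $N$. Formula \eqref{eq:Fhat} reads $4\pi^2\widehat F(\chi)=\sum_kk^{-2}a(\chi^{1/k})$, so by M\"obius inversion
\[
a(\chi)=4\pi^2\sum_k\frac{\mu(k)}{k^2}\widehat F(\chi^{1/k})
=4\pi^2\sum_k\frac{\mu(k)}{k^2}\bigl(W-\widehat G(\chi^{1/k})\bigr).
\]
If $\chi\notin\X^*$, then $a(\chi)=0$. As $\sum_k\mu(k)k^{-2}\geq6/\pi^2$, we then have
\[
\frac6{\pi^2}W\leq\sum_k\frac{\mu(k)^2}{k^2}\widehat G(\chi^{1/k}).
\]
We sum this over the $N-1-\#\X^*$ non-trivial characters outside $\X^*$. For each $k$ the map $\chi\mapsto\chi^{1/k}$ is injective, and $\sum_{k\geq1}\mu(k)^2k^{-2}=15/\pi^2$, so
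\[
\frac6{\pi^2}W\,(N-1-\#\X^*)\leq\frac{15}{\pi^2}G(0).
\]
Together with $G(0)\leq3d\log N$ this proves (4).
\end{proof}

By part (1) and Lemma~\ref{lem:sizes}(2) we always have $W\geq0.7(\log J)/(4\pi^2)$, and so
\begin{equation}\label{eq:WJ}
\frac3W\leq\frac{170}{\log J}.
\end{equation}

\begin{remark}
Let $p\geq17$ be prime and suppose that $E(K)$ has a point of order $p$ and that $s<(p-1)/2$. Then Proposition~\ref{prop:basic}(4) and \eqref{eq:WJ} give
\[
\log\|j\|_v\leq\frac{425\,d\log p}{p-1-2s}
\]
for every place $v$. This is a Runge type bound for the $S$-integral points of $X_1(p)$, valid whenever $s$ is smaller than the number of rational cusps.
\end{remark}

\section{Points of prime order}\label{sec:prime}

In this section $T$ is generated by a point $P$ of prime order $p\geq17$. We first show that every finite place in $S$ gives a good lower bound for $W$.

\begin{lemma}\label{lem:badplace}
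Let $v\in S$ be finite.
\begin{enumerate}
\item If $\chi_v\neq1$, then $W\geq0.0175\,p$ and
\begin{equation}\label{eq:deep}
0.0175\,p^2\leq\tfrac1{12}d(h+8)+3d\log p .
\end{equation}
\item If $\chi_v=1$, then $W\geq\frac1{12}\log(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi_v\neq1$, then $\chi_v$ has order $p$, so $p\mid k_v$ and $m_v\geq p\log2$ by Lemma~\ref{lem:sizes}(3). As $(\log2)/(4\pi^2)>0.0175$, part (1) follows from parts (1) and (2) of Proposition~\ref{prop:basic}.

If $\chi_v=1$, then $u_v(P)$ is a unit whose $p$-th power lies in $q_v^\Z$, so it is a primitive $p$-th root of unity in $K_v'$. Hence either $v\mid p$ or $p\mid(\Nm v)^2-1$. In both cases $\Nm v\geq p-1$, so $m_v\geq\log(p-1)$, and we apply Proposition~\ref{prop:basic}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $p>300d$. We have to show that $p\leq3\min(s,\sqrt{dh})$.

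Suppose first that $\chi_v\neq1$ for some finite $v\in S$. As $d<p/300$ and $(\log p)/p<0.02$, we have $\frac23d+3d\log p\leq0.0005\,p^2$. So \eqref{eq:deep} gives $0.017\,p^2\leq dh/12$, and hence $p\leq3\sqrt{dh}$. Moreover, Proposition~\ref{prop:basic}(4) with $W\geq0.0175\,p$ gives
\[
p\leq2s+1+1.5\log p\leq2s+p/3,
\]
so $p\leq3s$.

It remains to rule out the case in which $\chi_v=1$ for all finite $v\in S$. Then $\#\X\leq2d+1\leq3d$, so Proposition~\ref{prop:basic}(3) gives
\begin{equation}\label{eq:shallow}
\frac pd\leq5+\frac{3\log p}W .
\end{equation}
If $j$ is not an algebraic integer, then $S$ contains a finite place, and by Lemma~\ref{lem:badplace}(2)
\[
\frac pd\leq5+\frac{36\log p}{\log(p-1)}<42,
\]
contrary to our assumption. Otherwise $|j|_v\geq d$ for some archimedean $v$, and by Lemma~\ref{lem:sizes}(1) and Proposition~\ref{prop:basic}(1) we have $4\pi^2W\geq\max\{5.44,\ 0.7\log d\}$. Put $x=p/d$. Writing $\log p=\log d+\log x$ in \eqref{eq:shallow}, we get
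\[
x\leq5+\frac{12\pi^2}{0.7}+\frac{12\pi^2}{5.44}\log x\leq175+21.8\log x .
\]
This fails for all $x\geq300$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Assume that $p\geq3d$, so that $p\geq3000$. As $J\geq d^{1000}$, the hypothesis of Theorem~\ref{thm:main} holds, and as $h\leq d$ we get $p\leq300d\leq d^2$.

We have $\frac1{12}d(h+8)\leq\frac{1.008}{12}d^2<0.01\,p^2$ and $3d\log p\leq p\log p<0.003\,p^2$. So \eqref{eq:deep} fails, and $\chi_v=1$ for all finite $v\in S$. Hence $\#\X^*\leq2d$. By Proposition~\ref{prop:basic}(4) and \eqref{eq:WJ},
\[
p\leq2d+1+425\,d\,\frac{\log p}{\log J}\leq2.85\,d+1<3d,
\]
contrary to our assumption.
\end{proof}

\section{The whole torsion group}\label{sec:group}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $T\subseteq E(K)_\tors$ be any subgroup of order $N\geq16$. By Proposition~\ref{prop:basic}(3) and \eqref{eq:WJ},
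\begin{equation}\label{eq:main}
N\leq\frac{\pi^2}6\,\#\X+170\,d\,\frac{\log N}{\log J}.
\end{equation}
Taking $T=E(K)_\tors$ and using $\#\X\leq2s$ gives (1).

For (2), suppose that $T$ is generated by $e\in\{1,2\}$ elements. Let $\sigma_0(N)$ be the number of divisors of $N$, and put
\[
M:=\Bigl(\frac N{4\sigma_0(N)}\Bigr)^{1/e}.
\]
For each $k\mid N$ there are at most $k^e$ characters of $T$ of order $k$, so at most $\sigma_0(N)M^e=N/4$ characters have order at most $M$. If $v\in S$ is finite and $\chi_v$ has order greater than $M$, then $m_v\geq\frac12M\log2\geq M/3$ by Lemma~\ref{lem:sizes}(3). The sum of the $m_v$ over the finite $v\in S$ is $D$, so there are at most $3D/M$ such places. It follows that
\[
\#\X\leq2d+\frac N4+\frac{6D}M .
\]
As $\pi^2/24<1/2$, inequality \eqref{eq:main} now gives
\[
N\leq7d+\frac{20D}M+340\,d\,\frac{\log N}{\log J}.
\]
One of the three terms on the right is at least $N/3$. If it is the first, then $N\leq21d$. If it is the second, then $N^{e+1}\ll D^e\sigma_0(N)$, and the divisor bound gives $N\ll_\varepsilon D^{e/(e+1)+\varepsilon}$. If it is the third, then $N\ll d\log N$, so $\log N\ll\log(2d)$ and $N\ll d\log(2d)/\log J$. In every case
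\[
N\ll_\varepsilon d+\frac{d\log d}{\log J}+D^{e/(e+1)+\varepsilon},
\]
and this holds trivially for subgroups of order less than $16$. We apply it with $e=2$ to $E(K)_\tors$, and with $e=1$ to a cyclic subgroup of order $n$.
\end{proof}

\end{document}
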